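\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\Rightarrow}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\ga}{\gamma}
\newcommand{\AB}{\mathrm{AB5}^{*}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Divisorial domains and rings with duality]
{Divisorial domains and the structure of commutative rings with duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for linearly compact commutative rings and
for the proper homomorphic images of divisorial domains. In finite Krull
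dimension, these rings are built by finitely many extensions from
Noetherian local domains, Artinian modules over them, and uniserial
modules over valuation rings. We also prove that every finite-dimensional
linearly compact local ring containing a field is a homomorphic image of
a divisorial domain.
\end{abstract}

\maketitle

\section*{Introduction}

A domain is {\it divisorial} if all its nonzero ideals are divisorial.
Two families of such domains have been understood since the work of
H.~Bass \cite{Ba}, E.~Matlis \cite{Ma} and W.~Heinzer \cite{H}. The
Noetherian ones are the Gorenstein domains of dimension at most one, and
the integrally closed ones are certain Pr\"ufer domains. S.~Bazzoni and
L.~Salce reduced the general problem to local domains and related it to
Grothendieck's condition $\AB$ \cite{BS,B}. S.~El Baghdadi and S.~Gabelli
showed that $w$-divisorial domains are governed by the same local domains
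\cite[Theorem 1.5]{EG}, and settled the Mori and the integrally closed
cases. Recently V.-H.~Tran answered a question of Heinzer by finding a
divisorial domain whose integral closure is not Pr\"ufer \cite{T}. What a
general divisorial domain can look like has remained unknown.

There is a parallel problem for linearly compact rings, which goes back to
D.~Zelinsky \cite{Ze}. By theorems of B.~M\"uller and P.~N.~\'Anh, these
are exactly the commutative rings with a Morita duality \cite{Mu,An}. The
classical examples are the complete Noetherian local rings and the maximal
valuation rings. Further examples, and partial results on domains, are due
to P.~V\'amos and others; see \cite{V,Ta,X}. Over a complete Noetherian
local ring, H.~Z\"oschinger and E.~Enochs proved that every linearly
compact module has a Noetherian submodule with Artinian quotient
\cite{Zo,E}. We know of no such theorem without the Noetherian hypothesis.

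In this paper we treat both problems together. We show that all these
rings are assembled from Noetherian rings and valuation rings. We also
show that, under mild hypotheses, every linearly compact local ring is a
homomorphic image of a divisorial domain.

Section 1 contains our main tool, a description of minimal counterexamples
among the modules whose quotients have finite Goldie dimension
(Proposition \ref{crit}). It takes the place of Noetherian induction.

In Section 2 we describe the $\AB$ domains (Theorem \ref{dom}). Such a
domain, if it has a prime of height one, shares a nonzero ideal with an
overring that is either a Noetherian local domain or a valuation domain of
rank one. Otherwise its integral closure is a valuation domain.

The structure theorem is proved in Section 3 (Theorem \ref{main}). It says
in particular that {\it a linearly compact ring with the descending chain
condition on primes has a finite chain of ideals in which each factor is a
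complete Noetherian local domain, an Artinian module over such a domain,
or a uniserial module over a maximal valuation ring}. With the words
``complete'' and ``maximal'' removed, this holds for the proper
homomorphic images of divisorial domains, and it holds $t$-locally for
$w$-divisorial domains. Without the chain condition one more kind of
factor is allowed.

In Section 4 we prove that {\it a finite-dimensional local ring containing
a field is linearly compact if and only if it is a proper homomorphic
image of a reflexive domain} (Theorem \ref{univ}). Reflexive domains, in
the sense of Matlis, are divisorial. Thus the failure found by Tran is a
general phenomenon. As an application we obtain {\it coherent} divisorial
domains with non-Pr\"ufer integral closure, in every characteristic and
every finite dimension at least two. For the weaker requirement that the
finitely generated ideals be divisorial, a coherent example is given in
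\cite{TVN,Ki}. We also answer the question in \cite[Remark 2.10]{EG}. We
do not know whether Theorem \ref{univ} holds for rings containing no
field.

\smallskip
All rings are commutative with identity. Local rings need not be
Noetherian. A {\it valuation ring} is a ring whose ideals form a chain; it
may have zero divisors. The integral closure of a domain $D$ is denoted by
$D'$. For a module $N$ we set $N[a]=\{x\in N\,;\,ax=0\}$. A {\it Serre
class} is a class of modules closed under subquotients and extensions. For
star operations we follow \cite{EG}.

A module $N$ is $\AB$ if
$$\textstyle\bigcap_i(L+N_i)=L+\bigcap_iN_i$$
for each submodule $L$ and each downward directed family $\{N_i\}$ of
submodules. It is {\it linearly compact} if each family of cosets of
submodules with the finite intersection property has a common element.
Linearly compact modules form a Serre class and are $\AB$. Both properties
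pass to subquotients. A module over an $A$-algebra $T$ having one of them
over $A$ also has it over $T$. A ring has one of these properties if it
has it as a module over itself. A linearly compact ring is a finite
product of local rings. A Noetherian local ring is linearly compact if and
only if it is complete, and a linearly compact valuation ring is called
{\it maximal}. For these facts see \cite{Ze,X}.

\section{$\AB$ modules}

A ring is a {\it dual ring} if $I=\Ann(\Ann I)$ for each ideal $I$
\cite{HN}. The following link with divisoriality is well known
(cf.\ \cite{H,BS}).

\begin{lemma}\label{dual}
A domain $R$ is divisorial if and only if $R/aR$ is a dual ring for each
nonzero nonunit $a$. In this case $R/I$ is $\AB$ for each nonzero ideal
$I$.
\end{lemma}

\begin{proof}
If $0\ne a\in I$, the annihilator of $I/aR$ in $R/aR$ is $a(R:I)/aR$, and
so its double annihilator is $I_v/aR$. In a dual ring, taking annihilators
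is an anti-automorphism of the lattice of ideals. It carries the identity
$L\cap\sum I_i=\sum(L\cap I_i)$, valid for upward directed families, to
$\AB$.
\end{proof}

In the rest of this section $A$ is a local ring with maximal ideal $M$ and
residue field $k$. We call an $A$-module $N$ {\it narrow} if every
$k$-vector space that is a subquotient of $N$ has finite dimension. These
are the modules whose quotients have finite Goldie dimension
(cf.\ \cite{C}). The supremum of those dimensions is the {\it breadth} of
$N$. The modules of finite breadth form a Serre class.

A family of elements is {\it irredundant} if none of them lies in the
submodule generated by the others. If such a family generates $X$, it is
linearly independent in $X/MX$. Hence a narrow module has no infinite
irredundant family. The next result is a variant of Chevalley's lemma.

\begin{lemma}\label{key}
Let $N$ be an $\AB$ module over $A$. Then:
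\begin{itemize}
\item[(1)] $N$ is narrow.
\item[(2)] If $\{N_i\}$ is a downward directed family of submodules with
zero intersection, then some $N_i$ is contained in a finitely generated
submodule of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). A vector space with basis $e_1,e_2,\dots$ is not $\AB$: take for
$N_n$ the span of the $e_i$ with $i\ge n$, and for $L$ the span of the
differences $e_i-e_j$.

(2). Suppose not, and let $x_1,\dots,x_n$ be irredundant, $n\ge0$. By
$\AB$ there is an index $i$ such that
$x_j\notin N_i+\sum_{l\ne j}Ax_l$ for all $j\le n$. Any
$x_{n+1}\in N_i\sm\sum_jAx_j$ prolongs the irredundant family. Continuing
in this way we contradict (1).
\end{proof}

\begin{proposition}\label{crit}
Let $\cS$ be a Serre class of $A$-modules containing $k$, and let
$N\notin\cS$ be narrow. Then $N$ has a subquotient $U\notin\cS$ of one of
the following kinds:
\begin{itemize}
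\item[(a)] All proper quotients of $U$ are in $\cS$, the ideal $Q=\Ann U$
is prime, and $U$ is torsion-free over $A/Q$;
\item[(b)] All proper submodules of $U$ are in $\cS$, the ideal
$Q=\Ann U$ is prime, and $U$ is divisible over $A/Q$;
\item[(c)] $U$ is isomorphic to an $A$-algebra $V$ that is a valuation
ring. The maximal ideal $\m$ of $V$ lies in the image of $A$,
$V/\m\in\cS$, and $V/xV\notin\cS$ for each $x\in\m$.
\end{itemize}
\end{proposition}

\begin{proof}
In (a) and (b) the first assertion implies the others. Indeed, let
$U\notin\cS$ and $r\in A$, with $rU\ne0$. If all proper quotients are in
$\cS$ and $U[r]\ne0$, then $rU\cong U/U[r]$ and $U/rU$ are in $\cS$, which
is impossible. If all proper submodules are in $\cS$ and $rU\ne U$, then
$U[r]$ and $rU$ are in $\cS$, which is again impossible. So we may assume
that no subquotient of $N$ outside $\cS$ satisfies the first assertion of
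(a) or of (b). We shall produce (c).

{\it Step 1. We may assume that, whenever $X\oplus Y$ is a subquotient of
$N$ and $X\ne0$, we have $Y\in\cS$.}
Suppose that no subquotient outside $\cS$ has this property. Starting from
$C_0=N$ and $B_0=0$, we find submodules
$B_i\sub B_{i+1}\sub C_{i+1}\sub C_i$ and elements $x_i\in C_i\sm B_{i+1}$
such that $C_{i+1}/B_{i+1}\notin\cS$ and $Ax_i\cap C_{i+1}\sub B_{i+1}$.
If $\sum r_ix_i=0$, induction on $i$ gives
$r_ix_i\in Ax_i\cap C_{i+1}\sub B_{i+1}$, whence $r_i\in M$. So the $x_i$
are irredundant, a contradiction.

{\it Step 2. A chain of classes.}
For submodules of $N$, write $X\sim Y$ if $(X+Y)/(X\cap Y)\in\cS$. This is
a congruence on the lattice of submodules. Since
$$(X+Y)/(X\cap Y)=X/(X\cap Y)\oplus Y/(X\cap Y),$$
Step 1 shows that incomparable submodules are equivalent. Hence the
classes form a chain, and $X\sub Y$ whenever the class of $X$ is smaller
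than that of $Y$.

Let $\ga^+$ and $\ga^-$ be the sum and the intersection of the members of
a class $\ga$, and let $X\in\ga$. Each $Y$ with $X\sub Y\subsetneq\ga^+$
is in $\ga$, so all proper submodules of $\ga^+/X$ are in $\cS$. By our
assumption $\ga^+\in\ga$. Dually, $\ga^-\in\ga$. The chain of classes is
densely ordered, because consecutive classes $\ga<\delta$ would give
$\delta^-/\ga^+\cong k\in\cS$.

Replace $N$ by $\delta^-/\ga^+$, where $\ga$ is the least class and
$\delta$ the greatest. The least class, denoted by $0$, is now $\{0\}$,
and the greatest is $\{N\}$. Let $\ga(x)$ be the class of $Ax$. If
$\ga\ne0$, the union of the members of all the classes below $\ga$ is a
submodule of $\ga^-$. By density it lies in no class below $\ga$, so it
equals $\ga^-$. Thus
$$\ga^+=\{x\,;\,\ga(x)\le\ga\},\qquad \ga^-=\{x\,;\,\ga(x)<\ga\}.$$
It follows that no $\ga(x)$ is the greatest class, and that some $\ga(x)$
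lies strictly between any two distinct classes.

{\it Step 3. For $r,s\in A$ and $x,y,z\in N$ the following hold:}
\begin{itemize}
\item[(i)] If $\ga(x)<\ga(y)$, then $x\in Ay$.
\item[(ii)] If $\ga(x)\le\ga(y)$, then $\ga(rx)\le\ga(ry)$. If
$\ga(x)<\ga(y)$ and $ry\ne0$, then $\ga(rx)<\ga(ry)$.
\item[(iii)] If $sz\ne0$ and $\ga(rz)\le\ga(sz)$, then
$\ga(ru)\le\ga(su)$ for all $u\in N$.
\end{itemize}
We know (i). The first part of (ii) follows from (i) and the fact that
$X\sim Y$ implies $rX\sim rY$. For the second part, let $Z=Ay\cap N[r]$.
Since $Ay/Z\cong Ary\notin\cS$, the class of $Z$ is below $\ga(y)$, and so
is that of $Ax+Z$. Hence $Ary/Arx\cong Ay/(Ax+Z)\notin\cS$.

For (iii), choose $w$ with $\ga(w)$ above $\ga(z)$ and $\ga(u)$, and write
$z=tw$, $u=t'w$. If $\ga(sw)<\ga(rw)$, multiplication by $t$ gives first
$rz\ne0$ and then $\ga(sz)<\ga(rz)$, which is false. Thus
$\ga(rw)\le\ga(sw)$, and we multiply by $t'$.

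{\it Step 4. Construction of $V$.}
Choose $w\in N$ and $r_1,r_2\in A$ with
$\ga(w)>\ga(r_1w)>\ga(r_2r_1w)>0$. By (iii), applied to the pair $1,r_i$,
we have $\ga(r_iu)<\ga(u)$ for every $u\ne0$. Let $r$ be one of $r_1,r_2$
for which $\ga(rw)$ is largest, and put $e=r^2w$. By (ii),
$\ga(e)\ge\ga(r_1r_2w)>0$. Set $U=\ga(e)^+$. If $\ga(w')>\ga(w)$, then
$\ga(r^2w')>\ga(e)$; hence $U\sub r^2N$.

Let $S$ be the set of the elements $s\in A$ such that $\ga(su)=\ga(ru)$
for all $u\in N$. For $s\in S$, the rule $\varphi_s(ru)=su$ defines a
linear map $rN\to N$, because $ru=0$ forces $su=0$. This map preserves the
class of each element, so it maps $U$ into $U$. Since
$\varphi_s\varphi_{s'}(r^2u)=ss'u$, the restrictions of these maps to $U$
generate a commutative $A$-subalgebra $V$ of $\End_A(U)$.

We claim that $Vx=\ga(x)^+$ for each $x\in U$. Clearly $Vx\sub\ga(x)^+$.
By (i), it remains to show that $y\in Vx$ when $\ga(y)=\ga(x)\ne0$. Write
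$x=rz$. Then $\ga(z)>\ga(y)$, so $y=sz$ for some $s\in A$. By (iii),
$s\in S$, and $y=\varphi_s(x)$.

Thus $U=Ve\cong V$ and $V$ is a valuation ring. Its maximal ideal
satisfies $\m e=\ga(e)^-\sub Ae$, so $\m$ lies in the image of $A$.
Finally, $V/\m\cong\ga(e)^+/\ga(e)^-\in\cS$, while
$V/xV\cong\ga(e)^+/\ga(xe)^+\notin\cS$ for $x\in\m$.
\end{proof}

In case (c), each $A$-submodule $X$ of $V$ lies between two close ideals
of $V$:
\begin{equation}\label{close}
\m X\sub MX\sub X\sub VX,\qquad
VX/\m X\ \text{ is zero or isomorphic to }V/\m.
\end{equation}

\begin{corollary}\label{zero}
A narrow module over a zero-dimensional local ring has finite breadth.
\end{corollary}

\begin{proof}
If not, apply Proposition \ref{crit} to the class of modules of finite
breadth. In cases (a) and (b) we have $Q=M$, so $U$ is a vector space of
finite dimension. In case (c), \eqref{close} shows that the breadth of $V$
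is at most that of $V/\m$. In all cases $U$ has finite breadth, a
contradiction.
\end{proof}

\section{$\AB$ domains}

In this section $D$ is an $\AB$ domain with quotient field $K$. The first
argument below is Heinzer's \cite[Theorem 2.4]{H}.

\begin{lemma}\label{loc}
Each overring $C$ of $D$ with $(D:C)\ne0$ is a local $\AB$ domain, and
$D'$ is local. If $u\in K$ and $D[u]$ is a narrow $D$-module, in
particular if $u$ is almost integral over $D$, then $u\in D'$ or
$u^{-1}\in D'$.
\end{lemma}

\begin{proof}
As a $D$-module, $C$ is isomorphic to an ideal, so it is $\AB$. Fix a
maximal ideal $M_1$ of $C$. The ideals not contained in $M_1$ form a
downward directed family, so their intersection $J$ satisfies $J+M_1=C$.
If $x\in J\sm M_1$, then $x\in x^2C$ and $x$ is a unit. Thus $J=C$ and $C$
is local. Being a directed union of local finite overrings, $D'$ is local.

Let $M$ be the maximal ideal of $D$. If $D[u]/MD[u]$ has finite dimension,
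then $u$ is a root of a polynomial over $D$ having a unit coefficient. We
conclude by the $u,u^{-1}$-lemma \cite[Theorem 67]{Ka}, applied to $D'$.
\end{proof}

From now on $M$ denotes the maximal ideal of $D$.

\begin{lemma}\label{div}
Let $B$ be an overring of $D$ and let $b,c\in B$ be nonzero, with
$cB\cap D\sub bD$. If $g\in cB$ and $b^ng\in D$ for some $n\ge0$, then
$g\in D$.
\end{lemma}

\begin{proof}
If $n\ge1$, then $b^ng\in cB\cap D\sub bD$, and so $b^{n-1}g\in D$.
\end{proof}

We need the following case of a theorem of P.~Eakin and A.~Sathaye
\cite[Theorem 1]{ES}. Let $F$ be a finitely generated ideal of a local
ring with infinite residue field. If $F^n$ is generated by $n$ elements,
then $F^n=zF^{n-1}$ for some $z\in F$.

\begin{proposition}\label{arch}
Assume that $\bigcap_na^nD=0$ for each $a\in M$. Then either $D$ is
Noetherian, or $D'$ is a valuation domain of rank one and $(D:D')\ne0$.
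\end{proposition}

\begin{proof}
By $\AB$, for each ideal $I$ and each $a\in M$ we have
\begin{equation}\label{closed}
\textstyle I=\bigcap_n(I+a^nD).
\end{equation}

Suppose first that $M$ is finitely generated. If $D$ is not Noetherian,
there is an ideal $Q$ maximal among those that are not finitely generated,
and $Q$ is prime by Cohen's argument. Take $a\in M\sm Q$. Then
$Q+aD=Q_0+aD$ for some finitely generated $Q_0\sub Q$. Hence $Q=Q_0+aQ$,
and \eqref{closed} gives $Q=Q_0$, a contradiction.

Assume now that $M$ is not finitely generated.

{\it Step 1. There is a nonzero ideal $J=J^2\sub M$ such that $D/J$ is
Artinian.}
Since $D$ is narrow, $M=I+M^2$ with $I$ finitely generated. By $\AB$ and
Zorn's Lemma, there is an ideal $J$ minimal with respect to $I+J=M$, and
$J\ne0$. From $M=I+(I+J)^2=I+J^2$ we get $J=J^2$.

Let $a\in M$. By Lemma \ref{key}(2), $a^nJ\sub F\sub J$ for some $n$ and
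some finitely generated $F$. If a prime $Q\supseteq J$ did not contain
$a$, then $JD_Q=FD_Q$ would be a nonzero finitely generated idempotent
proper ideal, against Nakayama's Lemma. So $\sqrt J=M$. As $M/J$ is
finitely generated, $D/J$ is Artinian.

{\it Step 2. There is a finitely generated ideal $I_0\sub J$ with
$\sqrt{I_0}=M$.}
Let $x_1,\dots,x_n\in M$ be irredundant and suppose that there is
$a\in M\sm\sqrt{(x_1,\dots,x_n)}$. By \eqref{closed}, the family
$x_1,\dots,x_n,a^l$ is irredundant for large $l$. Since $D$ is narrow,
this process stops, and $M$ is the radical of a finitely generated ideal.
A power of this ideal lies in $J$.

{\it Step 3. Each finitely generated ideal $F_0\sub J$ is contained in a
principal ideal $zD$ with radical $M$.}
By Corollary \ref{zero}, $D/I_0$ has finite breadth $n\ge1$. Since
$J=J^{n+1}$, there is a finitely generated $F\sub J$ such that
$F_0+I_0\sub F^{n+1}$. Then $F^n/MF^n$ is a subquotient of $D/I_0$, so
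$F^n$ is generated by $n$ elements.

The local ring $D(X)=D[X]_{MD[X]}$ is faithfully flat over $D$ and has
infinite residue field. Hence $F^nD(X)=z_0F^{n-1}D(X)$ for some
$z_0\in FD(X)$. Set $C=(F^{n-1}:F^{n-1})$. By flatness,
$$C\otimes_DD(X)=CD(X)=(F^{n-1}D(X):F^{n-1}D(X)),$$
and therefore $FCD(X)=z_0CD(X)$. By faithful flatness, the finitely
generated ideal $FC$ of $C$ is flat. Since $C$ is local (Lemma \ref{loc}),
$FC=zC$ for some $z\in F$. Thus $F_0+I_0\sub F^n=zF^{n-1}\sub zD\sub M$.

{\it Step 4. Conclusion.}
The ring $D_1=D[1/z]$ is the same for all $z$ with $\sqrt{zD}=M$. Let
$B\ne K$ be an overring of $D$. The ideals $cB\cap D$, for $0\ne c\in D$,
form a downward directed family with zero intersection. By $\AB$, and
since $D/J$ is Artinian, one of them lies in $J$. By Lemma \ref{key}(2)
and Step 3, one of them lies in a principal ideal $zD$ with radical $M$.
Lemma \ref{div} now shows that
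$$cB\cap D_1\sub D\quad\text{for some nonzero } c\in D.$$

If $D_1\ne K$, the choice $B=D_1$ gives $c\in\bigcap_n z^nD=0$. So $D_1=K$
and $\dim D=1$. Next take for $B$ a valuation overring dominating $D'$.
Then $cB\sub D$, so each $u\in B$ is almost integral over $D$. If
$u\notin D'$, then $u^{-1}$ is a nonunit of $D'$ by Lemma \ref{loc}, and
hence a nonunit of $B$, which is absurd. Thus $B=D'$.
\end{proof}

\begin{theorem}\label{dom}
Let $D\ne K$ be an $\AB$ domain and set
$P=\{a\in D\,;\,\bigcap_na^nD=0\}$. Then $P$ is a prime ideal comparable
with all primes of $D$, and $(D/P)'$ is a valuation domain. Moreover:
\begin{itemize}
\item[(1)] If $D$ has no prime of height one, then $P=0$.
\item[(2)] If $D$ has a prime of height one, then $P\ne0$ and one of the
following holds:
\begin{itemize}
\item[(i)] $T=D_P$ is Noetherian, and $D$ contains a power of its maximal
ideal;
\item[(ii)] $T=(D_P)'$ is a valuation domain of rank one, and $D$ contains
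a nonzero ideal of $T$.
\end{itemize}
\end{itemize}
In {\rm(2)}, if $D$ is linearly compact, then $T$ is complete in case
{\rm(i)} and maximal in case {\rm(ii)}.
\end{theorem}

\begin{proof}
A nonzero $x\in D$ is outside $P$ if and only if $1/x$ is almost integral
over $D$. The almost integral elements form a ring containing $D'$. Hence
$D\sm P$ is a saturated multiplicative set. Let $a\in P$ and
$y\in D\sm P$. Then $a/y$ is almost integral, while $y\notin aD'$. By
Lemma \ref{loc},
\begin{equation}\label{comp}
a/y\ \text{ is a nonunit of } D'\qquad(a\in P,\ y\in D\sm P).
\end{equation}
Since $D'$ is local, $y$ cannot be a sum of two elements of $P$. So $P$ is
a prime ideal. By \eqref{comp} and lying over, each prime containing $y$
contains $P$. Thus $P$ is comparable with all primes.

Suppose that $P=0$. Then all elements of $K$ are almost integral, so $D'$
is a valuation domain by Lemma \ref{loc}, and the primes of $D$ form a
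chain. If $a\ne0$ belonged to a prime of height one, then $K=D[1/a]$ would
be a fractional ideal of $D$. So there is no such prime.

Suppose now that $P\ne0$, and fix $0\ne a\in P$. We claim that, if
$\mathcal C\sub aD\sm\{0\}$ is closed under products and
$\bigcap_{c\in\mathcal C}cD_P=0$, then $cD_P\sub D$ for some
$c\in\mathcal C$.

By Lemma \ref{key}(2), some $cD_P\cap D$ lies in a finitely generated
submodule of $aD_P\cap D$. Hence $cD_P\cap D\sub bD$, where $b=a/x$ for
some $x\in D\sm P$. Let $g\in cD_P$ and choose $y\in D\sm P$ with
$yg\in D$. The element $e=a/(x^2y)$ is integral by \eqref{comp}, so
$(x^2y)^lD[e]\sub D$ for some $l$. For $n>2l$ we get
$$b^ng=(x^ny^{n-1}e^n)(yg)\in D.$$
By Lemma \ref{div}, $g\in D$. This proves the claim.

Since $D_P\ne K$, we may take $\mathcal C=aD\sm\{0\}$ and obtain
$cD_P\sub D$ with $c\ne0$. Thus $D_P$ is an $\AB$ module over $D$. Its
residue field is then narrow over $D/P$, and Lemma \ref{loc} shows that
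$(D/P)'$ is a valuation domain. Also
$c\bigcap_n a^nD_P\sub\bigcap_n a^nD=0$ for each $a\in P$. So Proposition
\ref{arch} applies to $D_P$, and shows that either $D_P$ is Noetherian or
(ii) holds. We may now apply the claim to the powers of $a$, and get
$a^nD_P\sub D$ for some $n$. If $D_P$ is Noetherian, this gives (i). In
both cases $D$ has a prime of height one.

Finally, $T$ is isomorphic to an ideal of $D$, so it is linearly compact
when $D$ is.
\end{proof}

\section{The structure theorem}

Two lemmas are needed to deal with case (b) of Proposition \ref{crit}. The
second is an instance of the double annihilator property of $\AB$ modules
(cf.\ \cite{An,AHM}).

\begin{lemma}\label{quot}
Let $D$ be a domain and $T$ an overring with $(D:T)\ne0$. Each nonzero
divisible $D$-module $U$ has a quotient that is a $T$-module with simple
essential socle.
\end{lemma}

\begin{proof}
Take $0\ne c\in(D:T)$ and define $\psi\colon U\to\Hom_D(T,U)$ by
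$\psi(x)(t)=(ct)x$. Since $cU=U$, we have $\psi\ne0$. If $r/s\in T$, with
$r,s\in D$, and $x=sx'$, then $(r/s)\psi(x)=\psi(rx')$. Hence $\psi(U)$ is
a $T$-module. Now factor out a $T$-submodule maximal among those that miss
a fixed nonzero element.
\end{proof}

\begin{lemma}\label{uni}
An $\AB$ module with simple essential socle over a valuation ring $V$ is
uniserial.
\end{lemma}

\begin{proof}
Let $x,y$ be nonzero elements with $\Ann x\sub\Ann y$. We show that
$y\in Vx$.

First, if $u,v\in Vx$ and $\Ann u\sub\Ann v$, then $v\in Vu$. Otherwise
$u=tv$ for a nonunit $t$, and choosing $s$ such that $sv$ generates the
socle we get $su=0\ne sv$.

Put $N=Vx+Vy$ and $I=\{a\in V\,;\,ay\in Vx\}$. For $a\in I$ the previous
remark gives $ay\in Vax$, that is, $y\in Vx+N[a]$. The submodules $N[a]$
form a chain. By $\AB$, $y=tx+y'$ with $t\in V$ and $Iy'=0$. Then
$Vy'\cap Vx=0$, and so $y'=0$.
\end{proof}

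\begin{theorem}\label{main}
Let $A$ be a local $\AB$ ring and $N$ an $\AB$ module over $A$. There is a
finite chain of submodules $0=N_0\sub\dots\sub N_n=N$ in which each factor
is isomorphic to one of the following:
\begin{itemize}
\item[(1)] A Noetherian local domain $T$;
\item[(2)] An Artinian module over a Noetherian local domain $T$;
\item[(3)] A uniserial module over a valuation ring $T$;
\item[(4)] A domain $T=A/Q$, not a field, such that $T'$ is a valuation
domain and $T$ has no prime of height one; or a divisible module with
simple essential socle over such a domain.
\end{itemize}
In each case $T$ is an $A$-algebra which, as an $A$-module, is isomorphic
to a subquotient of $A$ or of $N$. Factors of type {\rm(4)} do not occur
if $A$ satisfies the descending chain condition on primes.
\end{theorem}

\begin{proof}
Call a finite filtration {\it good} if its factors are as in the
statement, including the requirement on $T$. Let $\cS$ be the class of the
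modules all of whose subquotients have a good filtration. A subquotient of
an extension is an extension of subquotients, so $\cS$ is a Serre class.
It contains the residue field of $A$. Assume that $N\notin\cS$ and let $U$
be given by Proposition \ref{crit}. We reach a contradiction by finding a
good filtration of $X/Y$, for all submodules $Y\subsetneq X\sub U$.

In cases (a) and (b), $D=A/Q$ is an $\AB$ domain. If $D$ has a prime of
height one, let $T$ be the overring given by Theorem \ref{dom}(2).
Otherwise let $T=D$. Then $(D:T)\ne0$, and $T$ is a Noetherian local
domain, a valuation domain, or a domain as in (4).

{\it Case} (a). If $Y\ne0$, then $X/Y\in\cS$. Let $Y=0$. Being
torsion-free, $X$ contains a copy of $D$, and hence a copy $X_0$ of $T$.
Since $X/X_0\in\cS$, the module $X$ has a good filtration.

{\it Case} (b). If $X\ne U$, then $X/Y\in\cS$. Let $X=U$. By Lemma
\ref{quot} there is a submodule $Z$, with $Y\sub Z\subsetneq U$, such that
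$U/Z$ is a $T$-module with simple essential socle. If $T$ is Noetherian,
$U/Z$ embeds in the injective hull of the residue field of $T$, so it is
Artinian over $T$. If $T$ is a valuation domain, $U/Z$ is uniserial over
$T$ by Lemma \ref{uni}. In the remaining case $U/Z$ is of type (4). Since
$Z/Y\in\cS$, the module $U/Y$ has a good filtration.

{\it Case} (c). We identify $U$ with $V$ and use \eqref{close}. If
$VY\sub\m X$, consider the chain $Y\sub VY\sub\m X\sub X$. Its middle
factor is uniserial over $V$, and the other two are subquotients of
$V/\m\in\cS$. Otherwise $\m X\subsetneq VY\sub VX$, so $VY=VX$ and
$\m X=\m Y\sub Y$. Then $X/Y$ is itself a subquotient of $V/\m$.
\end{proof}

\begin{corollary}\label{lc}
Let $A$ be a linearly compact ring with the descending chain condition on
primes. Each linearly compact $A$-module, in particular $A$, has a finite
filtration in which each factor is a complete Noetherian local domain, an
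Artinian module over such a domain, or a uniserial module over a maximal
valuation ring. All these rings are $A$-algebras and are linearly compact
as $A$-modules.
\end{corollary}

\begin{proof}
We may assume that $A$ is local. The algebras $T$ of Theorem \ref{main}
are then linearly compact $A$-modules, and hence linearly compact rings.
\end{proof}

\begin{corollary}\label{wdiv}
Let $R$ be a $w$-divisorial domain and $I$ a nonzero proper $w$-ideal.
Then $I$ lies in only finitely many $t$-maximal ideals $M$, and $R/I$
embeds in the product of the rings $A_M=R_M/IR_M$. If $R$ is divisorial,
this embedding is an isomorphism. Moreover:
\begin{itemize}
\item[(1)] Each $A_M$ has a finite chain of ideals with factors as in
Theorem \ref{main}. If $M$ has finite height, only the types
{\rm(1)--(3)} occur.
\item[(2)] If $I$ is prime, then $A_M$ is a field or is described by
Theorem \ref{dom}. In particular, if $M$ has finite height, the primes
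between $I$ and $M$ are ordered as the spectrum of a Noetherian local
domain with a finite chain placed on top.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite[Theorem 1.5]{EG}, $R$ has $t$-finite character and each $R_M$ is
divisorial. So $A_M$ is $\AB$ by Lemma \ref{dual}, and Theorems \ref{main}
and \ref{dom} apply. The embedding comes from $I=I_w$. It is onto when $R$
is divisorial, because $R$ is then $h$-local \cite[Proposition 5.4]{BS}.
\end{proof}

\section{Homomorphic images of reflexive domains}

A domain $R$ with quotient field $K\ne R$ is {\it reflexive} if $K/R$ is
an injective cogenerator. Equivalently, all its torsionless modules of
finite rank are reflexive \cite{Ma}. In particular a reflexive domain is
divisorial. We shall use two known facts.
\begin{itemize}
\item[(F1)] The inverse limit of a directed system of surjections between
linearly compact modules is a surjection \cite[Th\'eor\`eme 7.1]{J}.
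\item[(F2)] If $A$ is a linearly compact local ring and $E$ is the
injective hull of its residue field, then $E$ is linearly compact and
$\End_A(E)=A$ \cite{An,Mu}. A ring that is an injective cogenerator over
itself is linearly compact \cite{Mu}.
\end{itemize}

We begin with a bound on cardinality, which rests on the preceding
sections.

\begin{proposition}\label{card}
If $A$ is a local $\AB$ ring of finite Krull dimension with residue field
$k$, then $|A|\le|k|^{\aleph_0}$.
\end{proposition}

\begin{proof}
Put $\kappa=|k|^{\aleph_0}$ and let $\cS$ be the class of modules of
cardinality at most $\kappa$. Assume that $A\notin\cS$ and take $U$ as in
Proposition \ref{crit}. We show that $U\in\cS$.

In cases (a) and (b), set $D=A/Q$. If $D$ is a field, $U$ has finite
dimension over $k$. Otherwise let $P$ and $T$ be as in Theorem
\ref{dom}(2), and take $0\ne a\in P$.

In case (a), we may assume that $D\sub U$. All the modules $U/a^nD$ are in
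$\cS$, and $U$ embeds in their product. So $|U|\le\kappa$.

In case (b), $U$ has a quotient $C$ that is a $T$-module with simple
essential socle. As $T$ is Noetherian local or a valuation domain of rank
one, $C=\bigcup_nC[a^n]$. Each $C[a^n]$ is proper, because $aC=C$. So $U$
is a countable union of proper submodules, and $|U|\le\kappa$.

In case (c), distinct primes of $V$ have distinct contractions to $A$, so
$V$ has finitely many primes. Replacing $V$ by $V/xV$, where
$\sqrt{xV}=\m$, we may assume that $\m$ is a nil ideal. By (c), $\m$ is
not principal, so $\m=\m^2\ne0$. Choose nonzero elements $z_n\in\m$ with
$z_n\in z_{n+1}^2V$. No nilpotent element divides all of them, so
$\m=\bigcup_nz_nV$.

For $x\in V$ put $\sigma(x)=\{(n,j)\,;\,x\in z_n^jV\}$. If
$yV\subsetneq xV$, then $y\in xz_nV$ for some $n$. Taking the largest $j$
with $x\in z_n^jV$, we see that $\sigma(x)\subsetneq\sigma(y)$. Hence $V$
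has at most $2^{\aleph_0}$ principal ideals, and each strictly descending
transfinite sequence of them is countable.

We finish with Krull's counting argument for valued fields. Well-order
$V$. Given $x\in V$, put $I_0=V$. Recursively, let $x_\alpha$ be the least
element of $x+I_\alpha$, put $I_{\alpha+1}=(x-x_\alpha)\m$, and take
intersections at limit ordinals. The ideals $(x-x_\alpha)V$ decrease
strictly until $x_\alpha=x$, so this happens at a countable ordinal. The
sequence of the earlier cosets $d_\alpha=(x-x_\alpha)+(x-x_\alpha)\m$
determines $x$, because $x+I_{\alpha+1}=x_\alpha+d_\alpha$. There are at
most $2^{\aleph_0}|V/\m|\le\kappa$ cosets of the form $u+u\m$. Hence
$|V|\le\aleph_1\kappa^{\aleph_0}=\kappa$.
\end{proof}

A monic polynomial over a local ring is {\it distinguished} if all its
other coefficients are nonunits. The transfinite adjunction in the next
proof follows a method of R.~Heitmann \cite{He}. For other non-Noetherian
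domains inside power series rings, see \cite{HRW}.

\begin{proposition}\label{lift}
Let $A$ be a linearly compact local ring containing a field, with residue
field $k$, and assume that $|A|\le|k|^{\aleph_0}$. There is a local domain
$R\sub A[[Y]]$ containing $Y$ such that:
\begin{itemize}
\item[(1)] The induced map $R\to k[[Y]]$ is injective and local;
\item[(2)] The constant term induces an isomorphism $R/YR\cong A$;
\item[(3)] For each nonzero $a\in R$, there is a distinguished polynomial
$g$ with $R/aR\cong A[Y]/(g)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a distinguished polynomial $f$ put $A_f=A[Y]/(f)$. This is a linearly
compact $A$-module, and it is a local ring if $f\ne1$. Order these
polynomials by divisibility and set $\Omega=\varprojlim A_f$. There are
natural maps $A[Y]\to\Omega\to A[[Y]]\to k[[Y]]$. The map
$\pi\colon\Omega\to k[[Y]]$ is the limit of the surjections
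$A_f\to k[Y]/(Y^{\deg f})$, so it is onto by (F1). An element $q\in\Omega$
is a unit if $\pi(q)$ is. Passing to the limit over $h$ in the exact
sequences
$$0\to A_h\xrightarrow{\ f\ }A_{fh}\to A_f\to0,$$
we see that $f$ is not a zero divisor of $\Omega$ and that
$\Omega/f\Omega=A_f$.

We claim that each $a\in\Omega$ with $\pi(a)\ne0$ is associated to a
distinguished polynomial. Let $n$ be the order of $\pi(a)$. By Nakayama's
Lemma, the maps
$$A_f\oplus A^n\to A_f,\qquad
(q,r_0,\dots,r_{n-1})\mapsto aq+\textstyle\sum_{i<n}r_iY^i$$
are onto. By (F1), $Y^n=aq+\sum_{i<n}r_iY^i$ for some $q\in\Omega$ and
$r_i\in A$. Applying $\pi$, we see that the $r_i$ are nonunits and that
$\pi(q)$ is a unit. Thus $q$ is a unit and $aq$ is a distinguished
polynomial. In particular $a$ is not a zero divisor.

Let $\kappa=|k|^{\aleph_0}$. List as $(f_\alpha,t_\alpha)$, for
$\alpha<\kappa$, all the pairs in which $f_\alpha$ is distinguished and
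$t_\alpha\in A[Y]$. We construct an ascending chain of subrings
$B_\alpha\sub\Omega$ on which $\pi$ is injective, with
$|B_\alpha|\le\aleph_0+|\alpha|$. Let $B_0$ be generated by $Y$ over the
prime field, and take unions at limit ordinals. The image under $\pi$ of
$t_\alpha+f_\alpha\Omega$ is a coset of a nonzero ideal of $k[[Y]]$, so it
has cardinality $\kappa>|B_\alpha|$. Choose
$u_\alpha\in t_\alpha+f_\alpha\Omega$ with $\pi(u_\alpha)$ transcendental
over $\pi(B_\alpha)$, and set $B_{\alpha+1}=B_\alpha[u_\alpha]$.

The union $B$ of this chain is a domain that maps onto each $A_f$. Its
nonzero elements are not zero divisors of $\Omega$. So $\Omega$ and the
quotient field $K$ of $B$ both lie in the total quotient ring of $\Omega$.
Set $R=K\cap\Omega$.

Each nonzero $a\in R$ divides a nonzero element of $B$, so $\pi(a)\ne0$.
Thus $R$ embeds in $k[[Y]]$, and therefore in $A[[Y]]$. If $\pi(a)$ is a
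unit, then $a^{-1}\in K\cap\Omega=R$. This proves that $R$ is local, and
(1). For $0\ne a\in R$ we have $a\Omega\cap R=aR$, and $a\Omega=g\Omega$
with $g$ distinguished. Since $R$ maps onto $A_g$, we get (3) and (2).
\end{proof}

\begin{corollary}\label{pf}
Let $A$ be a finite-dimensional local ring that contains a field and is an
injective cogenerator over itself. Then Proposition \ref{lift} applies to
$A$, and $R$ is a reflexive domain of dimension $\dim A+1$. If $A$ is
coherent, so is $R$.
\end{corollary}

\begin{proof}
The hypotheses of Proposition \ref{lift} hold by (F2) and Proposition
\ref{card}. For a nonzero nonunit $a\in R$, the ring $R/aR\cong A_g$ is a
finite free $A$-algebra, so it has dimension $\dim A$. Hence
$\dim R=\dim A+1$. Since $g$ is monic, $A_g\cong\Hom_A(A_g,A)$ as
$A_g$-modules. Thus $R/aR$ is an injective cogenerator over itself. In
particular $a^{-1}R/R\cong R/aR$ contains the residue field of $R$.

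It remains to check that $K/R$ is injective. Let
$\varphi\colon I\to K/R$ be a linear map, where $I$ is a nonzero proper
ideal. Since $K/R$ is torsion, there is $0\ne a\in I$ with $\varphi(a)=0$.
Then $a\varphi(x)=x\varphi(a)=0$ for all $x\in I$. So $\varphi$ induces a
map $I/aR\to a^{-1}R/R$, which extends to $R/aR$. By Baer's criterion $R$
is reflexive.

If $A$ is coherent, so is each $A_g$. Let $I$ be a finitely generated
ideal of $R$ and $0\ne a\in I$. Then $I/aR$ is finitely presented over
$R/aR$, and hence over $R$. So $I$ is finitely presented.
\end{proof}

\begin{theorem}\label{univ}
Let $A$ be a finite-dimensional local ring containing a field. The
following conditions are equivalent:
\begin{itemize}
\item[(1)] $A$ is linearly compact;
\item[(2)] $A\cong R/I$, where $R$ is a local reflexive domain of
dimension $\dim A+1$ and $I\ne0$;
\item[(3)] $A\cong R/I$, where $R$ is a reflexive domain and $I\ne0$.
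\end{itemize}
\end{theorem}

\begin{proof}
$(1)\ra(2)$. Let $E$ be the injective hull of the residue field of $A$ and
let $A_1=A\ltimes E$ be the trivial extension. This is a local ring of the
same dimension as $A$; it contains a field and maps onto $A$. By (F2),
$$\Hom_A(A_1,E)=E\oplus\End_A(E)\cong A_1$$
as $A_1$-modules. So $A_1$ is an injective cogenerator over itself, and we
apply Corollary \ref{pf} to $A_1$.

$(2)\ra(3)$ is clear.

$(3)\ra(1)$. Take $0\ne a\in I$. Then $R/aR\cong\Hom_R(R/aR,K/R)$ is an
injective cogenerator over itself. By (F2) it is linearly compact, and so
is its quotient $A$.
\end{proof}

In \cite{EG} a divisorial domain is called {\it strongly divisorial} if
all its localizations at primes are divisorial. Remark 2.10 of that paper
leaves open whether such a domain $R$ can have a finitely generated
multiplicative system of ideals $\mathcal F$ for which the generalized
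ring of fractions $R_{\mathcal F}$ is not flat.

\begin{example}
For each field $k$ and each integer $d\ge2$, there is a coherent local
reflexive domain $R$ of dimension $d$, with residue field $k$, whose
integral closure is not Pr\"ufer. For $d=2$ it is strongly divisorial and
has a system $\mathcal F$ as above.

Let $V$ be the ring of Hahn series over $k$ with value group
$\mathbb Z^d$, ordered lexicographically. It is a maximal valuation domain
with principal maximal ideal. So, if $L$ is its quotient field, $L/V$ is
an injective cogenerator \cite[Chapter IX]{FS}. Let $b\ne0$ belong to the
prime of height one. The ring $A=V/bV\cong\Hom_V(V/bV,L/V)$ is coherent,
has dimension $d-1$, and is an injective cogenerator over itself. Let $R$
be the coherent reflexive domain given by Corollary \ref{pf}.

The ring $A$ maps onto a power series ring $k[[x]]$. By Proposition
\ref{lift}(1), the resulting map $R\to k[[x,Y]]$ is injective and local.
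Choose $r\in R$ whose image is congruent to $x$ modulo $Y$. Then $r$ and
$Y$ generate the maximal ideal of $k[[x,Y]]$. The order valuation of
$k[[x,Y]]$ gives a valuation overring dominating $R$ in which the residue
of $Y/r$ is transcendental over $k$. This overring is not a localization
of $R'$. Hence $R'$ is not Pr\"ufer.

Let $\mathcal F$ consist of the powers of $J=rR+YR$. Since $k[[x,Y]]$ is
regular of dimension two, it contains $R_{\mathcal F}=\bigcup_n(R:J^n)$.
So the maximal ideal of $R$ survives in $R_{\mathcal F}$. If this overring
were flat, it would be faithfully flat, and hence equal to $R$. But
$(R:J)\ne R$, because $J$ is a proper divisorial ideal. Thus
$R_{\mathcal F}$ is not flat.

Finally, let $d=2$ and let $P$ be the minimal prime of $A$. The
localization of $A$ at $P$ is an Artinian principal ideal ring $A_0$. If
$Q$ is a nonmaximal prime of $R$ and $0\ne a\in Q$, then $R_Q/aR_Q$ is a
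localization of $A_0[Y]/(g)$ with $g$ monic. So it is an Artinian
Gorenstein ring, and hence a dual ring. By Lemma \ref{dual}, $R_Q$ is
divisorial. Thus $R$ is strongly divisorial.
\end{example}

\end{document}
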